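\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\Pr}[1]{\mathbb{P}(#1)}
\newcommand{\Ex}[1]{\mathbb{E}[#1]}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\mA}{\mathsf{A}}
\newcommand{\mB}{\mathsf{B}}
\newcommand{\mC}{\mathsf{C}}
\newcommand{\mP}{\mathsf{P}}
\newcommand{\mT}{\mathsf{T}}
\newcommand{\CRT}{\mathcal{T}_{\mathsf{e}}}
\newcommand{\Di}{\mathrm{D}}
\newcommand{\He}{\mathrm{H}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\convdis}{\xrightarrow{\ d\ }}

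\title{A second moment proof that unlabelled unrooted trees\\ converge to the continuum random tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\let\thefootnote\relax\footnotetext{\emph{MSC2020 subject classifications.} Primary 60C05; secondary 05C05, 05C80.\\
\emph{Keywords and phrases.} unlabelled unrooted trees, P\'olya trees, continuum random tree, second moment method}}

\begin{abstract}
We give a short proof of Stufler's theorem that uniform unlabelled unrooted trees with arbitrary degree restrictions have the Brownian continuum random tree as scaling limit, together with the sub-Gaussian tail bound for their diameter. Both statements are reduced to the rooted case by one estimate: the number of ways to root such a tree at a leaf has variance at most linear in its size. This estimate follows by counting trees with zero, one and two marked leaves. We also recover the Benjamini--Schramm limit and the approximation by a P\'olya tree of random size.
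\end{abstract}

\section{Introduction and main results}

Aldous \cite[p.~55]{Aldous} conjectured that large uniform unlabelled trees, with or without a root, rescale to the continuum random tree (CRT). For the rooted ones, known as P\'olya trees, this was proved by Marckert and Miermont \cite{MM} in the binary case, by Haas and Miermont \cite{HM} in several further cases including the unrestricted one, and by Panagiotou and Stufler \cite{PS} for all degree restrictions. The unrooted problem does not follow by forgetting the root. The number of inequivalent rootings varies from tree to tree, so that forgetting the root yields a biased tree. This obstacle was overcome by Stufler \cite{S19}, and the purpose of the present note is to overcome it more simply.

Fix a set $\Omega$ of positive integers with $1\in\Omega$ and $\Omega\not\subset\{1,2\}$. Put $\Omega^*=\Omega-1$ and $d=\gcd(\Omega^*)$. We write $\mT_n$ for a uniform unlabelled unrooted tree with $n$ vertices and all degrees in $\Omega$, and $\mA_m$ for a uniform P\'olya tree with $m$ vertices and all outdegrees in $\Omega^*$. Sizes are always restricted to values for which such trees exist. This forces $n\equiv2$ and $m\equiv1 \pmod d$, and all sufficiently large values in these classes occur. The main theorem of \cite{S19} reads as follows.

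\begin{theorem}\label{te:main}
For some constant $e_\Omega>0$,
\begin{equation}\label{eq:conv}
(\mT_n,\,e_\Omega n^{-1/2}d_{\mT_n})\convdis(\CRT,d_{\CRT})
\end{equation}
with respect to the Gromov--Hausdorff metric. Furthermore, there are $C,c>0$ such that for all $n$ and all $x\ge0$ the diameter of $\mT_n$ obeys
\begin{equation}\label{eq:tail}
\Pr{\Di(\mT_n)\ge x}\le C\exp(-cx^2/n).
\end{equation}
\end{theorem}

The same argument gives the local limit of \cite[Thm.~1.2]{S19}. Without degree restrictions, Benjamini--Schramm convergence was also shown by Georgakopoulos and Wagner \cite{GW}.

\begin{theorem}\label{te:local}
Let $v_n$ be a uniform vertex of $\mT_n$. There is a random infinite rooted tree $\hat\mA$ such that for every sequence $k_n=o(\sqrt n)$ the balls of radius $k_n$ satisfy
\[
\dTV\big(V_{k_n}(\mT_n,v_n),V_{k_n}(\hat\mA)\big)\to0 .
\]
\end{theorem}

We deduce both theorems from a comparison of two laws. Let $\mP_n$ be the unrooted tree obtained from $\mA_{n-1}$ by joining one new leaf to the root and then forgetting the root. It has $n$ vertices, and all its degrees lie in $\Omega$.

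\begin{theorem}\label{te:compare}
There is a constant $C$ such that for all $n$ and every set $\cE$ of unlabelled unrooted trees
\[
\big|\Pr{\mT_n\in\cE}-\Pr{\mP_n\in\cE}\big|\le\frac{C}{\sqrt n}
\qquad\text{and}\qquad
\Pr{\mT_n\in\cE}\le C\sqrt{\Pr{\mP_n\in\cE}} .
\]
\end{theorem}

The first inequality transfers limit laws, and the second transfers tail bounds. The idea of the proof is as follows. The law of $\mP_n$ is that of $\mT_n$ biased by the number $\ell$ of orbits of leaves. The sum of $\ell$ over all trees counts trees with one marked leaf, and the sum of $\ell(\ell-1)$ is at most the number of trees with two marked leaves. After differentiation, the series for two, one and zero marked leaves take the forms
\[
W,\qquad GW,\qquad G^2W+\text{lower order terms}.
\]
Their coefficients are therefore asymptotically in geometric progression, which says precisely that the leading terms in the variance of $\ell$ cancel.

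The original proof \cite{S19} relies on the cycle pointing method of Bodirsky, Fusy, Kang and Vigerske \cite{BFKV}, on P\'olya--Boltzmann samplers, and on a theorem about giant components of random multisets. The closest work to ours, and the simplest earlier route that we know, is the later paper \cite{S25} by Stufler. It shows that forgetting the root of a uniform vertex-rooted tree gives the uniform unrooted tree up to a total variation error $O(n^{-1/2+\epsilon})$. The proof equips the tree with a random automorphism and controls its number of fixed points, using a local limit theorem for randomly stopped sums, a moderate deviation inequality and second order counting asymptotics. For restricted degrees the argument is sketched there. It then needs branching process estimates, and a limit theorem for unlabelled Gibbs partitions to pass from a root with degree in $\Omega$ to the trees $\mA_m$. Of all these tools we keep only the counting asymptotics, and we prove them below. Our argument is the same for every $\Omega$. Like the earlier ones, it takes the limit theorems for the rooted trees $\mA_m$ as given.

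Several ingredients have precedents. Comparing the two models in total variation at a fixed size is the idea of \cite{S25}. Concentration of the number of rootings was used earlier by Li, Li and Shi \cite{LLS} to transfer limit laws for unrestricted trees. They approach it through bivariate generating series and a separate lower bound on the number of fixed vertices. Marking a leaf is used for labelled simply generated trees by Berzunza Ojeda and Janson \cite[Sec.~8]{BJ}. The counting formulas go back to P\'olya \cite{Polya} and Otter \cite{Otter}, and the view of a twice marked tree as a sequence is familiar from Joyal \cite{Joyal}. What we add is the variance bound through twice marked trees, and the observation that it alone gives all of Theorem~\ref{te:compare}.

The remaining main result of \cite{S19}, Theorem~1.3 there, approximates $\mT_n$ with exponentially small error by a P\'olya tree of random size with a small tree attached. We do not need it. For completeness we derive it at the very end, in a form with no error at all.

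\begin{theorem}\label{te:exact}
The tree $\mT_n$ may be realised by identifying the roots of random rooted trees $\mC_n$ and $\mB_n$ with $K_n$ and $n-K_n+1$ vertices, where $n-K_n$ is stochastically bounded and, given $K_n$, the tree $\mC_n$ is distributed like $\mA_{K_n}$ and is independent of $\mB_n$.
\end{theorem}

\subsection*{Outline of the paper}
Section~\ref{sec:trees} introduces orbits and Otter's identity. Section~\ref{sec:polya} states the results on P\'olya trees that we quote. The proofs are in Section~\ref{sec:proof}.

\subsection*{Notation}
Limits are taken as the size tends to infinity through its admissible values, and constants may depend on $\Omega$. We write $\convdis$ for convergence in distribution, $\dTV$ for the total variation distance, and $[z^m]U(z)$ for a coefficient of a power series. Subscripts $y$ and $z$ denote partial derivatives.

\section{Discrete trees}\label{sec:trees}

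For a tree $T$ we let $|T|$ be its number of vertices, $d_T$ its graph metric and $\Di(T)$ its diameter. The ball of radius $k$ around a vertex $v$, rooted at $v$, is $V_k(T,v)$, and we omit $v$ if it is the root. The height of a rooted tree is denoted by $\He$, and its \emph{branches} are the subtrees hanging from the children of the root.

Trees are considered up to isomorphism. Hence the distinct ways to mark a vertex, a leaf or an edge of $T$ correspond to the orbits of these objects under the automorphism group of $T$. We write $\ell(T)$ for the number of orbits of leaves and $p(T)$ for the number of orbits of vertices. An edge is \emph{symmetric} if some automorphism exchanges its ends, and $q(T)$ is the number of orbits of edges that are not symmetric.

\begin{lemma}[Otter \cite{Otter}]\label{le:otter}
Every finite tree satisfies $p(T)-q(T)=1$.
\end{lemma}

\begin{proof}
The centre of $T$ is a vertex or an edge, and every automorphism preserves it. Send each vertex outside the centre to the first edge on its path to the centre. This is a bijection onto the non-central edges, and it commutes with automorphisms. None of these edges is symmetric, as its ends have different distances from the centre. So the non-central orbits cancel in $p(T)-q(T)$. The centre contributes $1-0$ if it is a vertex or a symmetric edge, and $2-1$ otherwise.
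\end{proof}

\section{Limits of random P\'olya trees}\label{sec:polya}

\subsection{Scaling limit}
Let $\mathsf{e}$ be a Brownian excursion of duration one. The CRT $(\CRT,d_{\CRT})$ is the metric quotient of $[0,1]$ under the pseudo-metric $\mathsf{e}(s)+\mathsf{e}(t)-2\min_{[s,t]}\mathsf{e}$, $s\le t$. Panagiotou and Stufler \cite[Thms.~1.1 and 1.2]{PS} proved that there are constants $c_{\Omega^*},C_0,c_0>0$ with
\begin{equation}\label{eq:rootedconv}
(\mA_m,\,c_{\Omega^*}m^{-1/2}d_{\mA_m})\convdis(\CRT,d_{\CRT})
\end{equation}
in the Gromov--Hausdorff sense and, for all $m$ and $x\ge0$,
\begin{equation}\label{eq:rootedtail}
\Pr{\He(\mA_m)\ge x}\le C_0\exp(-c_0x^2/m).
\end{equation}

\subsection{Local weak limit}
The following result of \cite{S18}, in the form recalled in \cite[Sec.~4.2]{S19}, is used only for Theorem~\ref{te:local}. There is a random infinite rooted tree $\hat\mA$ such that for a uniform vertex $u_m$ of $\mA_m$ and every sequence $k_m=o(\sqrt m)$,
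\begin{equation}\label{eq:rootedlocal}
\Pr{u_m\text{ has height at most }k_m}\to0,
\qquad
\dTV\big(V_{k_m}(\mA_m,u_m),V_{k_m}(\hat\mA)\big)\to0 .
\end{equation}

\section{Proof of the main theorems}\label{sec:proof}

\emph{In this section $\cF$ is the set of unlabelled unrooted trees with degrees in $\Omega$, and $\cA$ is the set of P\'olya trees with outdegrees in $\Omega^*$. Their generating series are $F(z)=\sum_nf_nz^n$ and $A(z)=\sum_ma_mz^m$. The radius of convergence of $A$ is denoted by $\rho$.}

\subsection{Decomposition of marked trees}

Multisets of trees from $\cA$, with $t$ marking the number of trees and $z$ the number of vertices, have the generating series
\[
\prod_{B\in\cA}\frac1{1-tz^{|B|}}=\exp\Big(\sum_{i\ge1}t^iA(z^i)/i\Big).
\]
We replace the term $A(z)$ by a variable $y$ and define
\[
\Phi(z,y)=z\sum_{k\in\Omega}[t^k]\exp\Big(ty+\sum_{i\ge2}t^iA(z^i)/i\Big).
\]
Each derivative in $y$ multiplies the exponential by $t$. Hence $(\partial_y^j\Phi)(z,A(z))$ counts the rooted trees whose branches lie in $\cA$ and whose root has outdegree in $\Omega-j$. In particular, $\Phi(z,A(z))$ counts the trees from $\cF$ with a marked vertex, and
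\begin{equation}\label{eq:fixed}
A(z)=\Phi_y(z,A(z)).
\end{equation}
We set
\[
S(z)=\Phi_{yy}(z,A(z)),\qquad W(z)=\frac1{1-S(z)},\qquad G(z)=\Phi_{yz}(z,A(z)).
\]

\begin{lemma}\label{le:count}
With sums running over the trees $T\in\cF$ with $n$ vertices,
\begin{equation}\label{eq:moments}
\sum_T\ell(T)=a_{n-1},\qquad\sum_T\ell(T)(\ell(T)-1)\le[z^{n-2}]W(z).
\end{equation}
Moreover, as formal power series,
\begin{equation}\label{eq:derivatives}
A'(z)=G(z)W(z),\qquad F''(z)=G(z)^2\,W(z)+\Phi_{zz}(z,A(z))+\big(zA'(z^2)\big)'.
\end{equation}
\end{lemma}

\begin{proof}
Deleting a marked leaf and rooting the rest at its neighbour is a bijection from the leaf-marked trees of $\cF$ to $\cA$. This gives the first formula.

Next consider a tree from $\cF$ with an ordered pair of distinct marked leaves. It consists of the path from the first leaf to the second, where each inner vertex of the path carries a multiset of trees from $\cA$ with cardinality in $\Omega-2$. Up to isomorphism it is thus a sequence of trees counted by $S$, together with two end vertices. So these objects have the generating series $z^2W(z)$. A given tree $T$ has $\ell(T)(\ell(T)-1)$ ordered pairs of distinct leaf orbits, and choosing representatives for them yields pairwise non-isomorphic twice marked trees. This gives the inequality.

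Differentiating \eqref{eq:fixed} yields $A'=G+SA'$, that is, $A'=GW$. A tree from $\cF$ with a marked non-symmetric edge is the same as an unordered pair of distinct trees from $\cA$. Summing Lemma~\ref{le:otter} over $\cF$ therefore gives
\[
F(z)=\Phi(z,A(z))-\tfrac12\big(A(z)^2-A(z^2)\big).
\]
When we differentiate, the term $(\Phi_y(z,A(z))-A(z))A'(z)$ vanishes by \eqref{eq:fixed}, and we are left with
\[
F'(z)=\Phi_z(z,A(z))+zA'(z^2).
\]
Differentiating once more and substituting $A'=GW$ completes the proof.
\end{proof}

\subsection{Enumerative properties}

The next statement is the usual square-root singularity analysis for trees, see \cite{Otter,BBY,FS}. We include its proof in Section~\ref{sec:enumproof}.

\begin{proposition}\label{pro:enum}
\leavevmode
\begin{enumerate}
\item[i)] We have $0<\rho<1$ and $\tau:=A(\rho)<\infty$. The function $\Phi$ is holomorphic on the domain $\mathcal D=\{|z|<\sqrt\rho\}\times\mathbb C$, and $\gamma:=\Phi_{yz}(\rho,\tau)$ is positive.
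\item[ii)] There is a constant $\kappa>0$ with the following property. If $H$ and $Q$ are holomorphic on $\mathcal D$ and
\[
U(z)=H(z,A(z))\,W(z)+Q(z,A(z))
\]
is a power series in $z^d$, then along the multiples $m$ of $d$
\[
[z^m]U(z)=\big(\kappa H(\rho,\tau)+O(1/m)\big)\,m^{-1/2}\rho^{-m}.
\]
\end{enumerate}
\end{proposition}

\subsection{The variance estimate}

\begin{lemma}\label{le:variance}
The number $L_n=\ell(\mT_n)$ satisfies $\Ex{L_n}=n/\gamma+O(1)$ and $\Var(L_n)=O(n)$.
\end{lemma}

\begin{proof}
The size of a tree in $\cA$ is one more than the sum of its outdegrees, so it is congruent to $1$ modulo $d$. Consequently, the trees counted by $S$ have sizes congruent to $0$, and those in $\cF$ have sizes congruent to $2$. Thus $W$, $A'$ and $F''$ are power series in $z^d$. By \eqref{eq:derivatives}, Proposition~\ref{pro:enum} applies to them with $H=1$, $H=\Phi_{yz}$ and $H=\Phi_{yz}^2$, respectively. We extract the coefficient of $z^{n-2}$ in each. With $b_n=\kappa(n-2)^{-1/2}\rho^{-(n-2)}$ this gives
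\begin{equation}\label{eq:three}
\begin{aligned}
{}[z^{n-2}]W(z)&=b_n\,(1+O(1/n)),\\
(n-1)\,a_{n-1}&=\gamma\, b_n\,(1+O(1/n)),\\
n(n-1)\,f_n&=\gamma^2\,b_n\,(1+O(1/n)).
\end{aligned}
\end{equation}
Dividing \eqref{eq:moments} by $f_n$, we obtain
\[
\Ex{L_n}=\frac{a_{n-1}}{f_n}=\frac n\gamma+O(1),
\qquad
\Ex{L_n(L_n-1)}\le\frac{[z^{n-2}]W(z)}{f_n}=\frac{n^2}{\gamma^2}+O(n).
\]
Hence $\Var(L_n)=\Ex{L_n(L_n-1)}+\Ex{L_n}-\Ex{L_n}^2=O(n)$.
\end{proof}

\subsection{Proof of the main results: Theorems~\ref{te:main}, \ref{te:local} and \ref{te:compare}}

\begin{proof}[Proof of Theorem~\ref{te:compare}]
Write $L=L_n$ and $\mu=\Ex{L}=a_{n-1}/f_n$, and let $\one_\cE$ be the indicator of the event $\mT_n\in\cE$. By the bijection behind the first formula in \eqref{eq:moments}, each $T\in\cF$ with $n$ vertices satisfies $\Pr{\mP_n=T}=\ell(T)/a_{n-1}$. Hence
\[
\Pr{\mP_n\in\cE}=\Ex{\one_\cE\,L/\mu}.
\]
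By Lemma~\ref{le:variance} it follows that
\[
\big|\Pr{\mT_n\in\cE}-\Pr{\mP_n\in\cE}\big|\le\frac{\Ex{|L-\mu|}}{\mu}\le\frac{\sqrt{\Var(L)}}{\mu}=O(n^{-1/2}).
\]
Every tree in $\cF$ has a leaf, so $L\ge1$. Therefore
\[
\frac\mu L=2-\frac L\mu+\frac{(L-\mu)^2}{\mu L}\le2-\frac L\mu+\frac{(L-\mu)^2}{\mu},
\]
and Lemma~\ref{le:variance} gives $\Ex{\mu/L}\le1+\Var(L)/\mu=O(1)$. The Cauchy--Schwarz inequality now yields
\[
\Pr{\mT_n\in\cE}^2\le\Ex{\mu/L}\;\Ex{\one_\cE\,L/\mu}=O(1)\,\Pr{\mP_n\in\cE},
\]
uniformly in $\cE$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:main}]
The trees $\mP_n$ and $\mA_{n-1}$ differ by one leaf, so their Gromov--Hausdorff distance is at most $1$ before rescaling. By \eqref{eq:rootedconv}, the limit \eqref{eq:conv} holds for $\mP_n$ with $e_\Omega=c_{\Omega^*}$. By the first inequality of Theorem~\ref{te:compare} it holds for $\mT_n$.

We also have $\Di(\mP_n)\le2\He(\mA_{n-1})+1$. For $x\ge2$, the second inequality of Theorem~\ref{te:compare} and \eqref{eq:rootedtail} thus give
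\[
\Pr{\Di(\mT_n)\ge x}\le C\sqrt{\Pr{\He(\mA_{n-1})\ge x/4}}\le C\sqrt{C_0}\,\exp\Big(-\frac{c_0x^2}{32n}\Big).
\]
Enlarging the constant in front covers $0\le x<2$ and proves \eqref{eq:tail}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:local}]
By Theorem~\ref{te:compare} we may replace $\mT_n$ by $\mP_n$. With probability $1-1/n$, a uniform vertex of $\mP_n$ is a uniform vertex of $\mA_{n-1}$. If its height there exceeds $k_n$, then its ball of radius $k_n$ is the same in both trees. The claim follows from \eqref{eq:rootedlocal}.
\end{proof}

\subsection{Proof of the enumerative Proposition~\ref{pro:enum}}\label{sec:enumproof}

\begin{proof}[Proof of i)]
Comparison with plane trees gives $a_m\le4^m$, so $\rho>0$. Since $A$ has infinitely many non-zero integer coefficients, $\rho\le1$. Pick $k\in\Omega^*$ with $k\ge2$. For $0<r<\rho$, Equation~\eqref{eq:fixed} gives $A(r)\ge rA(r)^k/k!$. So $A(r)$ stays bounded as $r\uparrow\rho$, and $\tau<\infty$. This also rules out $\rho=1$.

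The series $\Phi$ has non-negative coefficients and is dominated by $z\exp(y+\sum_{i\ge2}A(z^i)/i)$. The latter converges on $\mathcal D$, because $A(r^i)\le r^{i-2}A(r^2)$ for $0<r<\sqrt\rho$ and $i\ge2$. Finally, $1\in\Omega$ means that $\Phi$ contains the monomial $zy$, so $\gamma\ge1$.
\end{proof}

\begin{proof}[Proof of ii)]
By i), the series $A$ and $S$ converge absolutely on the closed disc $|z|\le\rho$, and \eqref{eq:fixed} holds there. At a boundary point $z_0$ with $S(z_0)\ne1$, the implicit function theorem for the equation $y=\Phi_y(z,y)$ continues $A$ holomorphically, and hence also $W$ and $U$. For $0<r<\rho$ we have $(1-S(r))A'(r)=G(r)>0$, so $S(\rho)\le1$. As $A$ is singular at $\rho$ by Pringsheim's theorem, we must have $S(\rho)=1$.

The coefficients of $S$ are non-negative. For every $k\in\Omega^*\setminus\{0\}$ the coefficient of $z^k$ is positive, since $S$ counts the root with $k-1$ leaves attached. So if $|z_0|=\rho$ and $S(z_0)=1=S(\rho)$, then $z_0^k=\rho^k$ for all such $k$, and hence $z_0^d=\rho^d$. Thus $U$ continues holomorphically across the circle $|z|=\rho$, except possibly at the $d$ points $\rho\omega$ with $\omega^d=1$.

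We now expand at $\rho$. As $\gamma\ne0$, the solutions of $y=\Phi_y(z,y)$ near $(\rho,\tau)$ form the graph of a holomorphic function $z=\zeta(y)$. From $\Phi_{yy}(\rho,\tau)=1$ we get $\zeta'(\tau)=0$ and $\zeta''(\tau)=-\Phi_{yyy}(\rho,\tau)/\gamma$. This is negative because $\Omega$ has an element larger than $2$. Hence $1-\zeta(y)/\rho=\varphi(y)^2$ for a holomorphic $\varphi$ with $\varphi(\tau)=0$ and $\varphi'(\tau)<0$. Put $X=\sqrt{1-z/\rho}$. For real $z$ slightly below $\rho$ we have $A(z)<\tau$, and so $\varphi(A(z))=X$. Inverting $\varphi$ shows that
\[
A(z)=\tau-\beta X+\cdots,\qquad\beta>0,
\]
is a convergent power series in $X$. This continues $A$ to a neighbourhood of $\rho$ slit along $[\rho,\infty)$. There $G(z)$, $H(z,A(z))$ and $Q(z,A(z))$ are convergent power series in $X$ as well. Using $W=A'/G$ and $\mathrm dX/\mathrm dz=-1/(2\rho X)$, we obtain
\[
U(z)=\frac{\alpha}{X}+\text{const}+O(|X|),\qquad\alpha=\frac{\beta H(\rho,\tau)}{2\rho\gamma}.
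\]

Since $U(\omega z)=U(z)$ whenever $\omega^d=1$, the rotated expansion holds at each point $\rho\omega$. By compactness, $U$ is holomorphic on a disc of radius larger than $\rho$, slit radially outwards from these $d$ points. For such a function, the transfer theorem \cite[Thm.~VI.5]{FS} states that each singularity $\rho\omega$ with an expansion of this form contributes $\alpha(\pi m)^{-1/2}(\rho\omega)^{-m}$ to $[z^m]U(z)$, with a total error $O(m^{-3/2}\rho^{-m})$. When $d$ divides $m$, the $d$ contributions are equal. This proves the claim with $\kappa=d\beta/(2\rho\gamma\sqrt\pi)$.
\end{proof}

The proofs of Theorems~\ref{te:main}, \ref{te:local} and \ref{te:compare} are now complete.

\subsection{Proof of the exact decomposition: Theorem~\ref{te:exact}}

The weights in this proof are an elementary form of cycle pointing \cite{BFKV}, and splitting off the largest branch follows \cite{S19}.

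\begin{proof}[Proof of Theorem~\ref{te:exact}]
For a P\'olya tree $R$ set $w(R)=|R|-\sum_C|C|\ge1$, where $C$ runs over the \emph{distinct} isomorphism types of branches of $R$. Fix $T\in\cF$ with $n$ vertices. The pairs $(R,C)$ formed by a rooting $R$ of $T$ and a branch type $C$ of $R$ correspond to the orbits of oriented edges of $T$. Each orbit of non-symmetric edges gives two such pairs, and their values of $|C|$ add up to $n$. By Lemma~\ref{le:otter},
\[
\sum_{R\text{ rooting of }T}w(R)\le n\,p(T)-n\,q(T)=n .
\]
Given $\mT_n=T$, we may therefore select each rooting $R$ with probability $w(R)/n$, and select nothing with the remaining probability.

Suppose that the selected tree $R$ has a branch $C$ with $|C|>n/2$, and let $B$ be the rooted tree that remains after deleting this branch. We put $\mC_n=C$ and $K_n=|C|$. We obtain $\mB_n$ by joining a new vertex to the root of $B$ and making it the root. In all other cases we put $K_n=1$, let $\mC_n$ be a single vertex, and let $\mB_n$ be $\mT_n$ with an arbitrary root. Either way, identifying the roots of $\mC_n$ and $\mB_n$ gives $\mT_n$.

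Every pair $(B,C)\in\cA^2$ with $|B|+|C|=n$ and $|C|>n/2$ comes from exactly one $R$. Moreover $w(R)=w(B)$, since $C$ is too large to be a branch of $B$. So the pair appears with probability $w(B)/(nf_n)$, which does not depend on $C$. Given $K_n$, the tree $\mC_n$ is thus uniform and independent of $\mB_n$.

It remains to bound $n-K_n$. Let $g_j$ be the sum of $w(B)$ over all $B\in\cA$ with $j$ vertices. A tree $B\in\cA$ with a marked branch type $C$ splits bijectively into $C\in\cA$ and a tree counted by $S$. Hence
\[
\sum_jg_jz^j=zA'(z)-S(z)\,zA'(z)=zG(z).
\]
For each fixed $j\equiv1\pmod d$, the estimates \eqref{eq:three} yield
\[
\Pr{n-K_n=j}=\frac{g_j\,a_{n-j}}{nf_n}\to\frac{g_j\,\rho^{j-1}}{\gamma}.
\]
These limits sum to $G(\rho)/\gamma=1$. So $n-K_n$ converges in distribution to a finite random variable, and in particular it is stochastically bounded.
\end{proof}

\end{document}
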